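\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bs}{\operatorname{BS}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wE}{\widetilde{E}}

\title{Tameness and intersections\\ in one-relator groups and one-relator products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-solvable torsion-free two-generator one-relator group can have the finitely generated intersection property. Such groups have Euler characteristic zero, and in the hyperbolic case the property fails because of virtual fibring. Our main tool is a subgroup tameness theorem for a class of relatively hyperbolic quotients of graphs of groups, which includes many one-relator products: every finitely generated subgroup is relatively quasi-convex or contains a virtual semi-fibre. It follows that such a group has the finitely generated intersection property if and only if its vertex groups do and it is not virtually an ascending HNN extension of a finitely generated group. We then show that Baumslag--Solitar subgroups can obstruct all virtual semi-fibres. This gives a family of one-relator groups in which the property holds exactly when one exponent sum vanishes. In an explicit example with the property, subgroups of ranks $2$ and $33$ have intersections of arbitrarily large rank.
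\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A group has the \emph{finitely generated intersection property} (f.g.i.p.) if any two of its finitely generated subgroups have a finitely generated intersection. Howson \cite{How} proved that free groups have this property, and Stallings \cite{Sta} explained why: finitely generated subgroups are immersions of finite graphs, and their intersection is read in the pullback. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil \cite{DLLRW1} constructed pullbacks of graphs of groups in order to carry this argument beyond free groups.

\medskip

Among the classical positive results, the f.g.i.p.\ is preserved by free products \cite{Bau} and by graphs of groups with finite edge groups \cite{Coh}, and it holds in the solvable Baumslag--Solitar groups $\bs(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle$ \cite{Mol}. Using pullbacks, the authors of \cite{DLLRW2} obtained general criteria, and showed that a graph of free groups with infinite cyclic edge groups has the f.g.i.p.\ unless it contains $F_2\times\Z$. On the negative side, the standard obstruction is fibring: no ascending HNN extension of a finitely generated non-abelian free group has the f.g.i.p.\ \cite{BW}.

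\medskip

For one-relator groups, the problem goes back to Moldavanski\u{\i} \cite{Mol} and Kapovich \cite{Kap}, and much of it has recently been settled. Linton \cite{Lin} proved that $F/\ncl{w}$ is locally quasi-convex hyperbolic, and so has the f.g.i.p., whenever the primitivity rank of $w$ is different from $2$. In the remaining case the group contains a canonical torsion-free two-generator one-relator subgroup \cite{LW}, relative to which it is hyperbolic \cite{KM}. The essential case is therefore that of torsion-free groups with two generators and one non-trivial relator.

All the $\ell^2$-Betti numbers of these groups vanish \cite{DL}, which is the usual sign of fibring. The hyperbolic ones are virtually special \cite{OAI}, so they virtually fibre \cite{Agol,Kie} and, apart from $\Z$, they do not have the f.g.i.p. To our knowledge, the only groups of this kind known to have the f.g.i.p.\ were the solvable ones, and it is natural to expect that there are no others.

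\medskip

The aim of this paper is to show that this expectation is false, and to identify the exact obstruction to the f.g.i.p.\ in a class of groups containing the counterexamples. Our results can be summarised as follows.
\begin{itemize}
\item For groups with a \emph{balanced action} on a polygonal complex, we prove an analogue of the subgroup tameness theorem for hyperbolic $3$-manifolds (Theorem~\ref{A}).
\item We characterise the f.g.i.p.\ in these groups (Theorem~\ref{B}).
\item We decide the f.g.i.p.\ in an infinite family of non-solvable two-generator one-relator groups. Both answers occur (Theorem~\ref{C}).
\item We exhibit a one-relator group, and a graph of free groups, which have the f.g.i.p.\ but satisfy no inequality of Hanna Neumann type (Theorem~\ref{D}).
\end{itemize}

Here is the plan of the paper. In Section~\ref{sec:balanced} we introduce balanced actions. Roughly speaking, a group $G$ acts cocompactly on a simply connected $2$-complex, freely away from the vertices; every face has $\ell$ sides, every edge lies in $\ell$ faces, and the links have no short cycles and no small cuts. The vertex stabilisers are finitely presented and torsion-free, and $G$ is hyperbolic relative to them. One example is a one-relator product
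\[
(P_1*P_2)/\ncl{p_1q_1\cdots p_mq_m},\qquad m\geq4,
\]
of finitely presented torsion-free groups, in which the $p_i$ generate $P_1$, the $q_i$ generate $P_2$, and neither generating tuple satisfies a non-trivial relation of length at most $3$.

In Section~\ref{sec:perimeter} we represent a finitely generated subgroup by a sequence of immersions of graphs of groups. The sequence need not terminate, but we show that the perimeters of its terms are bounded. In Section~\ref{sec:tame} we deduce that a sequence which keeps growing produces a \emph{virtual semi-fibre}, that is, a finitely generated subgroup over which a finite index subgroup of $G$ is an ascending HNN extension.

\begin{maintheorem}[Theorem~\ref{thm:tame}]\label{A}
Let $G$ be a group with a balanced action. Every finitely generated subgroup of $G$ is relatively quasi-convex or contains a virtual semi-fibre of $G$.
\end{maintheorem}

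A similar dichotomy has been conjectured for certain hyperbolic mapping tori of free groups, see \cite{AW,Lin}. It is important for us that Theorem~\ref{A} does not assume that $G$ fibres.

\begin{maintheorem}[Theorem~\ref{thm:fgip}]\label{B}
A group with a balanced action has the f.g.i.p.\ if and only if its vertex stabilisers have the f.g.i.p.\ and it is not virtually an ascending HNN extension of a finitely generated group.
\end{maintheorem}

Section~\ref{sec:onerel} is devoted to one-relator groups. The stable letter of a subgroup $\bs(1,n)$, $n\geq3$, has a preferred direction, and we show that every virtual semi-fibre must respect it. This is impossible if the stable letter is trivial in rational homology.

\begin{maintheorem}[Section~\ref{sec:family}]\label{C}
Let $n\geq3$ and $\ell\geq7$. Let $k_1,\dots,k_\ell$ be distinct positive integers with prime sum, such that $k_i+k_j\neq k_h$ for all $i,j,h$. Let
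\[
u=b^{\varepsilon_1}t^{k_1}\cdots b^{\varepsilon_\ell}t^{k_\ell},\qquad \varepsilon_i=\pm1,
\]
and suppose that $u$ has the subword $btb^{-1}$ and a subword of the form $bt^kb$. Then
\[
G=\langle b,t\mid t^{-1}ut=u^n\rangle
\]
is torsion-free and non-solvable, and it has the f.g.i.p.\ if and only if $\varepsilon_1+\dots+\varepsilon_\ell=0$.
\end{maintheorem}

For instance, the exponents may be $1,4,7,10,13,16,19,31$. We conclude with an example in which the mechanism can be seen explicitly.

\begin{maintheorem}[Section~\ref{sec:example}]\label{D}
Let $u=b\,t^2\,b\,t^6\,b\,t^4\,b\,t^{-1}\,b^{-1}t^2\,b^{-1}t^6\,b^{-1}t^4\,b^{-1}t$ and $G=\langle b,t\mid t^{-1}ut=u^3\rangle$.
\begin{enumerate}
\item $G$ has the f.g.i.p. It is hyperbolic relative to $\bs(1,3)$, and all its finitely generated subgroups are relatively quasi-convex.
\item No finite index subgroup of $G$ embeds in an ascending HNN extension of a free group.
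\item $G$ has a subgroup of index $2$ of the form $(\Z[\frac13]*\Z[\frac13]*F_{31})\rtimes\Z$. This subgroup is an HNN extension of a finitely generated free group over finitely generated subgroups.
\item There are free subgroups $K$ of rank $2$ and $H_1,H_2,\dots$ of rank $33$ such that the rank of $H_j\cap K$ tends to infinity.
\end{enumerate}
\end{maintheorem}

Abdenbi and Wise \cite[Conjecture 1.6]{AW} conjectured that infinite locally quasi-convex hyperbolic groups are virtually mapping tori of free groups. By (1) and (2), the analogue for groups hyperbolic relative to mapping tori of free groups is false. By a theorem of Lazarovich and Munro \cite{LM}, (4) cannot happen in a torsion-free locally quasi-convex hyperbolic group. In the terminology of \cite{ZZ}, $G$ is Howson but not strongly Howson; finitely generated groups of this kind were constructed in \cite{WZ}. We do not obtain a classification of all the one-relator groups with the f.g.i.p.

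\medskip

Several of our tools have a history. The perimeter is due to McCammond and Wise \cite{MW05}, and its equivariant version to Mart\'{\i}nez-Pedroza and Wise \cite{MPWb}. There, each edge lies in few faces, so that the perimeter decreases; in our setting it can increase. Our bound on it is a curvature count combined with an $\ell^2$-estimate, in the spirit of \cite{MPWc}, which treats negative sectional curvature. Proposition~\ref{prop:cover} is modelled on the covering theorem of Thurston and Canary \cite{Can}; see Azuelos \cite{Azu} for related results on virtual fibres. The asymmetry of $\bs(1,n)$ is familiar from the Bieri--Neumann--Strebel invariant \cite{BNS}, and Lemma~\ref{lem:morse} is a version of Brown's criterion \cite{Bro}.

\section{Balanced actions and their subgroups}\label{sec:balanced}

After fixing notation, we define balanced actions in Section~\ref{sec:def} and construct them for one-relator products in Section~\ref{sec:products}. In Section~\ref{sec:cores} we introduce cores of subgroups and use them to study intersections.

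\subsection{Graphs, groups and semi-fibres}

If $U$ is a set of vertices of a graph, $\partial U$ denotes the set of edges with exactly one endpoint in $U$, oriented away from $U$. Connectedness and components of $U$ refer to the induced subgraph. We write $x^g=g^{-1}xg$, and $H_v$ for the stabiliser of a vertex $v$ in a group $H$.

\begin{defn}\label{def:semifibre}
A finitely generated subgroup $C\leqslant G$ is a \emph{virtual semi-fibre} if there exists $g\in G$ such that $C^g\leqslant C$, no positive power of $g$ lies in $C$, and $G'=\langle C,g\rangle$ has finite index in $G$.
\end{defn}

In this situation $N=\bigcup_{i\geq0}g^iCg^{-i}$ is the kernel of a homomorphism $\varphi\colon G'\to\Z$ with $\varphi(g)=1$, and $G'$ is an ascending HNN extension of $C$. Thus $G$ has a virtual semi-fibre if and only if it is virtually an ascending HNN extension of a finitely generated group. We allow $C^g=C$.

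\subsection{Balanced actions}\label{sec:def}

All $2$-complexes are combinatorial, and their $2$-cells are called \emph{faces}. The \emph{link} of a vertex $v$ is the graph whose vertices are the half-edges at $v$ and whose edges are the corners of faces at $v$.

\begin{defn}\label{def:balanced}
An action of a group $G$ on a simply connected $2$-complex $X$ is \emph{balanced} if, for some $\ell\geq7$, the following holds.
\begin{enumerate}
\item[(B1)] The action is cocompact, edges and faces have trivial setwise stabilisers, and vertex stabilisers are finitely presented and torsion-free.
\item[(B2)] Every face has $\ell$ sides, and every link is a non-empty connected $\ell$-regular graph of girth at least $4$.
\item[(B3)] If $U$ is a finite set of at least three vertices of a link, then $|\partial U|\geq3\ell-4$.
\end{enumerate}
\end{defn}

We record some standard consequences. Making each face a regular right-angled hyperbolic polygon turns $X$ into a $\mathrm{CAT}(-1)$ space with convex cells \cite[Chapter II.5]{BH}. Hence $X$ is contractible, $G$ is torsion-free, closed cells are embedded, and two faces share at most one edge. In particular $X$ is a $C'(1/6)$--$T(4)$ complex in which each edge lies in exactly $\ell$ faces. Its $1$-skeleton $X^{(1)}$ is therefore a fine hyperbolic graph (see \cite{MPWb}), and $G$ is hyperbolic relative to the vertex stabilisers \cite{Bow}. By (B3) the links are infinite, and hence so are the vertex stabilisers.

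Let $\bbA$ be the quotient graph of groups for the action of $G$ on $X^{(1)}$. It is finite and its edge groups are trivial. The group $G$ is the quotient of $\pi_1(\bbA)$ by one relator for each orbit of faces, so it is finitely presented.

\paragraph{Notational convention}
Whenever a balanced action is under discussion, $G$, $X$ and $\ell$ are as in Definition~\ref{def:balanced}. Paths and geodesics in $X$ are taken in the graph $X^{(1)}$.

\begin{lem}\label{lem:free}
Suppose that $G$ has a balanced action. Let $G'\leqslant G$ have finite index, let $\varphi\colon G'\to\Z$ have kernel $N$, and let $\varphi(g)=1$. There exists $x\in N$ such that $K=\langle g,x\rangle$ is free of rank $2$. The group $K\cap N$ is then free on $\{x^{g^i}\mid i\in\Z\}$.
\end{lem}

\begin{proof}
The stabilisers of adjacent vertices are infinite and intersect trivially. So they are proper subgroups, and $G$ is not virtually cyclic. In a torsion-free non-elementary relatively hyperbolic group, every $g\neq1$ generates a free group of rank $2$ together with some element $y$ \cite{AM}. Replace $y$ by a positive power lying in $G'$ and let $x=yg^{-\varphi(y)}$.
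\end{proof}

A disc diagram $D\to X$ is \emph{minimal} if the pair (number of faces, number of edges) is lexicographically minimal for its boundary path. Such a diagram is reduced, so its interior vertices have valence at least $4$ and its interior arcs are single edges. An \emph{exposed cell} of $D$ is one of the following:
\begin{itemize}
\item a \emph{spur}, that is, a vertex of valence $1$ together with its edge. Its \emph{outer path} is the backtracking through that vertex;
\item a \emph{shell}, that is, a face whose boundary consists of a subpath of the boundary cycle of $D$, called its \emph{outer path}, and of at most two interior edges.
\end{itemize}
The outer paths of distinct exposed cells have disjoint interiors in the boundary cycle. We use the $C(4)$--$T(4)$ case of the classification of disc diagrams, in the following form.

\begin{thm}[{McCammond--Wise \cite[Theorem 9.4]{MW02}}]\label{thm:MW}
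A minimal disc diagram in $X$ is a single vertex, a single face or a ladder, or else it has at least three exposed cells. A ladder has an exposed cell at each of its two ends, and each of its faces has at most two interior edges.
\end{thm}

\subsection{One-relator products}\label{sec:products}

For one-relator products, Condition (B3) is automatic. The proof uses Mader's method of atoms \cite{Mad}.

\begin{lem}\label{lem:atoms}
Let $L$ be an $\ell$-regular graph of girth at least $4$, with $\ell\geq7$. Suppose that a torsion-free group $P$ acts on $L$, freely and with at most two orbits on the vertices. Then $|\partial U|\geq3\ell-4$ for every finite set $U$ of at least three vertices.
\end{lem}

\begin{proof}
Let $\kappa$ be the minimum of $|\partial U|$ over such sets, and let $U$ attain it with $m=|U|$ minimal. Suppose that $\kappa\leq3\ell-5$. Since $L$ has no triangles, $U$ spans at most $\lfloor m^2/4\rfloor$ edges by Mantel's theorem, so $\kappa\geq\ell m-2\lfloor m^2/4\rfloor$. The right-hand side is $3\ell-4$ for $m=3$, and at least $4\ell-8$ for $4\leq m\leq2\ell-4$. Hence $m\geq2\ell-3$.

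At most $\ell-2$ vertices of $U$ have three or more neighbours outside $U$. Among the remaining vertices, of which there are at least $\ell-1$, two lie in the same orbit, say $y$ and $gy$ with $g\neq1$. At least $\ell-4$ neighbours $z$ of $y$ satisfy both $z\in U$ and $gz\in U$. So, with $U'=g^{-1}U$, we have $|U\cap U'|\geq3$. The inequality
\[
|\partial(U\cap U')|+|\partial(U\cup U')|\leq|\partial U|+|\partial U'|=2\kappa
\]
shows that $U\cap U'$ also attains $\kappa$, whence $U=U'$. Thus $g$ preserves a finite set of vertices and has finite order, a contradiction.
\end{proof}

We consider two kinds of one-relator products, where $P$, $P_1$ and $P_2$ are finitely presented and torsion-free.
\begin{enumerate}
\item[(a)] $G=(P*\langle b\rangle)/\ncl{b^{\varepsilon_1}p_1\cdots b^{\varepsilon_\ell}p_\ell}$, with $p_i\in P$ and $\varepsilon_i=\pm1$. Its \emph{link} has vertex set $P\times\{\pm1\}$ and, for each $x\in P$ and each $i$ modulo $\ell$, an edge joining $(x,-\varepsilon_i)$ to $(xp_i,\varepsilon_{i+1})$.
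\item[(b)] $G=(P_1*P_2)/\ncl{p_1q_1\cdots p_mq_m}$, with $p_i\in P_1$, $q_i\in P_2$ and $\ell=2m$. Its \emph{links} are the Cayley graphs of $P_1$ and $P_2$ with respect to the tuples $(p_i)$ and $(q_i)$.
\end{enumerate}

\begin{prop}\label{prop:products}
If $\ell\geq7$ and the links are connected and of girth at least $4$, then $G$ has a balanced action. The factors $P$ (resp.\ $P_1$ and $P_2$) embed in $G$, and their conjugates are the vertex stabilisers.
\end{prop}

\begin{proof}
The free product is the fundamental group of a graph of groups with a single edge and trivial edge group. Attaching an $\ell$-gon along the relator gives a complex of groups with fundamental group $G$. The links of the vertices in its local developments are the graphs above, and these are $\ell$-regular. When the $\ell$-gon is regular, hyperbolic and right-angled, the complex of groups is non-positively curved, so it is developable \cite[Theorem III.$\mathcal C$.4.17]{BH}. Its simply connected development satisfies (B1) and (B2), and Lemma~\ref{lem:atoms} gives (B3).
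\end{proof}

\begin{rem}\label{rem:coordinates}
In case (a), the vertices of $X$ are the cosets $gP$. For each $g\in G$ there is an edge $e_g$ from $gP$ to $gbP$, and a face $R_g$ with edges $e_{gg_1},\dots,e_{gg_\ell}$. Here $g_i$ is the prefix of the relator which ends just before the letter $b^{\varepsilon_i}$ if $\varepsilon_i=1$, and just after it if $\varepsilon_i=-1$.
\end{rem}

\subsection{Cores and intersections}\label{sec:cores}

We return to an arbitrary balanced action.

\begin{defn}
A subcomplex $Y\subseteq X$ is \emph{saturated} if it contains every face that has $\ell-2$ consecutive edges in $Y$. We write $Y^+$ for the union of $Y$ and all the faces having an edge in $Y$. A \emph{core} for a subgroup $H\leqslant G$ is a non-empty, simply connected, saturated, $H$-invariant subcomplex $Y$ with $H\backslash Y$ compact.
\end{defn}

\begin{lem}\label{lem:geodesics}
If $Y$ is a core for $H$, then every geodesic with endpoints in $Y$ lies in $Y^+$. In particular, $H$ is relatively quasi-convex.
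\end{lem}

\begin{proof}
Let $\gamma$ be such a geodesic. Choose a path $\eta$ in $Y$ with the same endpoints, and a disc diagram $D$ with boundary $\gamma\eta^{-1}$, so that $D$ is minimal over all choices of $\eta$. No outer path is a subpath of $\gamma$, since $\gamma$ is geodesic. No outer path is a subpath of $\eta^{-1}$, since $Y$ is saturated and we could then remove the exposed cell. So the interior of each outer path contains one of the two points of the boundary cycle where $\gamma$ and $\eta^{-1}$ are joined. By Theorem~\ref{thm:MW}, $D$ is a vertex, a face or a ladder.

An edge of $\gamma$ lying on no face of $D$ is traversed twice by the boundary cycle, so it is also an edge of $\eta$. A face of $D$ has at least $\ell-2$ edges on the boundary cycle, and at most $\ell/2$ of them lie on the geodesic $\gamma$. So it has an edge on $\eta$, and it maps into $Y^+$. This proves the first statement.

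It follows that the $1$-skeleton of $Y^+$ is a connected, $H$-cocompact and quasi-isometrically embedded subgraph of $X^{(1)}$. The existence of such a subgraph characterises relative quasi-convexity \cite{MPWa}.
\end{proof}

\begin{lem}\label{lem:vertexfg}
If $H$ is finitely generated and $v$ is a vertex of a core $Y$ for $H$, then $H_v$ is finitely generated.
\end{lem}

\begin{proof}
We may assume that $Y$ has an edge. A \emph{turn} is a path which runs from the midpoint of an edge of $Y$, through one vertex, to the midpoint of another. Since $H$ is finitely generated and $Y$ is connected and cocompact, there is a union $\mathcal T$ of finitely many $H$-orbits of turns, containing those along the faces of $Y$, such that any two midpoints are joined by a concatenation of turns in $\mathcal T$. Let $\Lambda$ be the graph whose vertices are the half-edges of $Y$ at $v$ and whose edges are the turns of $\mathcal T$ through $v$. The group $H_v$ acts freely on $\Lambda$ with finite quotient, so it suffices to show that $\Lambda$ is connected.

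Fix a component $\Lambda_0$, and count how many times a path traverses a half-edge in $\Lambda_0$. The count is even for each turn in $\mathcal T$, hence for the boundary of each face, and hence for each closed path, as $Y$ is simply connected. If $\Lambda_0\neq\Lambda$, a turn from $\Lambda_0$ to $\Lambda\setminus\Lambda_0$ can be completed by turns in $\mathcal T$ to a closed path with odd count. This is a contradiction.
\end{proof}

The next statement is the usual pullback argument, applied to cores.

\begin{prop}\label{prop:pullback}
Suppose that, for every finitely generated $H\leqslant G$ and every vertex $v$ of $X$, there is a core for $H$ containing $v$. If the vertex stabilisers have the f.g.i.p., then so does $G$.
\end{prop}

\begin{proof}
Let $H$ and $K$ be finitely generated, with cores $Y$ and $Z$ containing a common vertex $v$. Let $W$ be the component of $v$ in the $1$-skeleton of $Y^+\cap Z^+$. By Lemma~\ref{lem:geodesics}, $W$ contains $(H\cap K)v$, so it is $(H\cap K)$-invariant. As $G$ acts freely on edges, the map
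\[
(H\cap K)\backslash W\longrightarrow (H\backslash Y^+)\times(K\backslash Z^+)
\]
is injective on edges. Hence $(H\cap K)\backslash W$ is finite. The stabiliser in $H\cap K$ of a vertex $w$ is $H_w\cap K_w$, which is finitely generated by Lemma~\ref{lem:vertexfg} and the f.g.i.p.\ of $G_w$. Therefore $H\cap K$ is finitely generated.
\end{proof}

\section{Immersions and their perimeter}\label{sec:perimeter}

Throughout this section, $G$ has a balanced action on $X$ and $H\leqslant G$ is generated by $d$ elements. In Section~\ref{sec:stages} we describe a procedure which attempts to build a core for $H$. We bound the perimeter of its stages in Section~\ref{sec:bound}, and we study its limit in Section~\ref{sec:limit}.

\subsection{Axes, fillings and stages}\label{sec:stages}

Let $T$ be the universal cover of $X^{(1)}$. It is the Bass--Serre tree of $\bbA$, and $A=\pi_1(\bbA)$ is the group of all lifts to $T$ of elements of $G$. The kernel of the projection $\pi\colon A\to G$ is the group of deck transformations. In particular, $\pi$ is injective on vertex stabilisers.

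An \emph{axis} is a component of the preimage in $T$ of the boundary of a face. Each axis $\lambda$ is a line. Since faces have trivial stabilisers, the stabiliser of $\lambda$ in $A$ is generated by an element $r_\lambda\in\ker\pi$ which translates $\lambda$ by $\ell$. Each edge of $T$ lies on exactly $\ell$ axes, and two distinct edges lie on at most one common axis. The edges and axes through a vertex of $T$ correspond to the vertices and edges of the link of its image in $X$.

\begin{defn}
Let $B\leqslant A$ and let $S\subseteq T$ be a $B$-invariant subtree. An axis $\lambda$ is \emph{filled} in $(B,S)$ if $\lambda\subseteq S$ and $r_\lambda\in B$. It is \emph{fillable} if $S$ contains $\ell-2$ consecutive edges of $\lambda$. In that case, \emph{filling} $\lambda$ produces the pair
\[
B'=\langle B,r_\lambda\rangle,\qquad S'=B'\cdot(S\cup\lambda).
\]
\end{defn}

Note that $S'$ is a subtree, because the connected set $S\cup\lambda$ meets its translates under the elements of $B$ and under $r_\lambda$.

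Let $x_1,\dots,x_d\in A$ be lifts of generators of $H$, and let $B_0=\langle x_1,\dots,x_d\rangle$. Let $S_0$ be a $B_0$-invariant subtree with at least one edge and with $B_0\backslash S_0$ finite; it can be chosen to contain any given vertex. A \emph{stage} is a pair $(B,S)$ obtained from $(B_0,S_0)$ by finitely many fillings. A vertex of $S$ is \emph{old} if it lies in $B\cdot S_0$, and \emph{new} otherwise.

\begin{rem}
In the language of \cite{DLLRW1}, a stage is an immersion of a finite graph of groups into $\bbA$, representing the subgroup $B$. A filling attaches a path of length two which closes up a relator, and then folds.
\end{rem}

\begin{lem}\label{lem:stages}
Let $(B,S)$ be a stage.
\begin{enumerate}
\item The graph $B\backslash S$ is finite. The group $B$ is generated by $B_0$ and the elements $r_\lambda$ with $\lambda$ filled, and $\pi(B)=H$.
\item Every new vertex has valence at least $2$ in $S$, and no edge of $S$ joins two new vertices of valence $2$.
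\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is immediate by induction. Statement (2) holds for $(B_0,S_0)$. Suppose that it holds for $(B,S)$, and let $(B',S')$ be obtained by filling $\lambda$. Old vertices stay old and valences do not decrease, so there is nothing to check for translates of vertices and edges of $S$.

Let $[y,y']\subseteq S\cap\lambda$ have length $\ell-2$. Every vertex of $\lambda$ has valence at least $2$ in $S'$. An edge of $S'$ outside $B'\cdot S$ is a translate of one of the two edges of $\lambda$ which extend $[y,y']$, say of the edge $e$ at $y$. Then $e$ is not in $S$. Either $y$ is old, or it has valence at least $2$ in $S$ and so at least $3$ in $S'$.
\end{proof}

\subsection{A bound on the perimeter}\label{sec:bound}

\begin{defn}
Let $(B,S)$ be a stage. For an edge $e$ of $S$, let $\delta(e)$ be the number of axes through $e$ which are not filled. The \emph{perimeter} $p=p(B,S)$ is the sum of the $\delta(e)$ over representatives of the $B$-orbits of (unoriented) edges of $S$.
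\end{defn}

Let $n_E$ and $n_F$ be the numbers of $B$-orbits of edges of $S$ and of filled axes, and let $n_V$ be the number of $B$-orbits of vertices of $S$ with trivial stabiliser in $B$. Each orbit of filled axes accounts for exactly $\ell$ orbits of pairs $(e,\lambda)$ with $e\subseteq\lambda$. Since $B$ acts freely on edges, $n_F$ is finite and
\begin{equation}\label{eq:per}
p=\ell\,(n_E-n_F).
\end{equation}

\begin{lem}\label{lem:l2}
For every stage, $n_E-n_F\leq d+n_V$.
\end{lem}

\begin{proof}
Let $M$ be the Hilbert space of square-summable functions on $G$. The group $B$ acts on $M$ by left translations through $\pi$, and this commutes with the right action of $G$. The $B$-equivariant $1$-cochains $\omega$ on $S$ with values in $M$ form a Hilbert $G$-module isomorphic to $M^{n_E}$. Fix a vertex $o$ of $S$, and let $f_\omega(v)$ be the sum of $\omega$ along $[o,v]$. For $x\in B$, the element
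\[
c_\omega(x)=f_\omega(xv)-xf_\omega(v)
\]
does not depend on $v$, and $c_\omega(xy)=c_\omega(x)+xc_\omega(y)$.

Let $\Phi(\omega)\in M^{d+n_F+n_V}$ be the list of the following values: the $c_\omega(x_i)$; the $c_\omega(r_\lambda)$, for one $\lambda$ in each orbit of filled axes; and the $f_\omega(v)$, for one $v$ in each orbit of vertices with trivial stabiliser. The map $\Phi$ is given by a matrix over $\Z G$, so it is bounded and $G$-equivariant.

Suppose that $\Phi(\omega)=0$. As $r_\lambda$ acts trivially on $M$, we have $c_\omega(xr_\lambda x^{-1})=xc_\omega(r_\lambda)$ for $x\in B$. So $c_\omega=0$ by Lemma~\ref{lem:stages}(1), that is, $f_\omega$ is $B$-equivariant. If $B_v\neq1$, then $f_\omega(v)$ is fixed by the infinite group $\pi(B_v)$, and hence is zero. It follows that $f_\omega=0$ and $\omega=0$. Thus $\Phi$ is injective, and comparing von Neumann dimensions \cite[Section 1.1]{Luc} gives $n_E\leq d+n_F+n_V$.
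\end{proof}

\begin{prop}\label{prop:bound}
Let $n_0$ be the number of vertices of $B_0\backslash S_0$. Every stage satisfies
\[
p(B,S)\leq\frac{\ell(2\ell-2)(3\ell-4)}{\ell^2-8\ell+8}\,(d+n_0).
\]
\end{prop}

\begin{proof}
Among the orbits of new vertices with trivial stabiliser, let $n_2$ have valence $2$ and let $n_3$ have valence at least $3$. By Lemma~\ref{lem:stages}(2), $n_V\leq n_0+n_2+n_3$.

Let $v$ be such a vertex. The half-edges of $S$ at $v$ lie in distinct $B$-orbits, so they form a finite set $U$ of vertices of a link. An edge of $\partial U$ corresponds to an axis which is not contained in $S$, so $\sum_{e\ni v}\delta(e)\geq|\partial U|$. This is at least $3\ell-4$ if $|U|\geq3$, by (B3). If $|U|=2$, at most one filled axis passes through $v$, so both edges at $v$ satisfy $\delta(e)\geq\ell-1$. Summing over orbits of half-edges, we get
\[
(2\ell-2)\,n_2+(3\ell-4)\,n_3\leq2p.
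\]
Since no edge joins two new vertices of valence $2$, we also have $(2\ell-2)\,n_2\leq p$. Therefore
\[
(3\ell-4)(n_2+n_3)\leq2p+(\ell-2)\,n_2\leq\frac{5\ell-6}{2\ell-2}\,p.
\]
Together with Equation~\eqref{eq:per} and Lemma~\ref{lem:l2}, this yields
\[
d+n_0\geq\frac p\ell-\frac{(5\ell-6)\,p}{(2\ell-2)(3\ell-4)}=\frac{\ell^2-8\ell+8}{\ell(2\ell-2)(3\ell-4)}\,p.
\]
The result follows, as $\ell^2-8\ell+8>0$ for $\ell\geq7$.
\end{proof}

\subsection{The limit of the stages}\label{sec:limit}

List the countably many axes as $\lambda_1,\lambda_2,\dots$, with each axis occurring infinitely often. Let $(B_j,S_j)$ be obtained from $(B_{j-1},S_{j-1})$ by filling $\lambda_j$ if it is fillable, and by doing nothing otherwise. Let $B_\infty=\bigcup B_j$ and $S_\infty=\bigcup S_j$. Every axis which is fillable in $(B_\infty,S_\infty)$ is filled at some finite stage.

Let $Y_j\subseteq X$ be the union of the image of $S_j$ and of the faces corresponding to the axes filled in $(B_j,S_j)$. It is $H$-invariant and $H\backslash Y_j$ is compact. Let $Y=\bigcup Y_j$.

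\begin{lem}\label{lem:limit}
The complex $Y$ is simply connected and saturated.
\end{lem}

\begin{proof}
Let $J\leqslant B_\infty\cap\ker\pi$ be generated by the $r_\lambda$ with $\lambda$ filled in $(B_\infty,S_\infty)$. We claim that if a path $\gamma$ in $S_\infty$ has closed image in $X$, then its endpoints lie in the same $J$-orbit. We argue by induction on the size of a minimal diagram $D$ for this image.

If $D$ is a vertex, there is nothing to prove. If $D$ is a face, then $\gamma$ is a segment of length $\ell$ of an axis. This axis is filled, and the claim holds. Otherwise $D$ has at least two exposed cells, by Theorem~\ref{thm:MW}. One of them does not have the basepoint in the interior of its outer path, so $\gamma=\gamma_1\eta\gamma_2$ where $\eta$ lifts this outer path. If the cell is a spur, we delete the backtracking $\eta$ and apply the induction hypothesis.

If the cell is a shell, then $\eta$ is a segment of length at least $\ell-2$ of an axis $\lambda$, which is therefore filled. Let $\eta'$ be the segment of $\lambda$ of length $\ell-|\eta|$ with the same origin as $\eta$ and the opposite direction. Its end is the image of the end of $\eta$ under some $r\in\{r_\lambda^{\pm1}\}$. The path $\gamma_1\,\eta'\,(r\gamma_2)$ lies in $S_\infty$, and its image bounds $D$ with the shell removed. The claim follows by induction.

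The map $J\backslash S_\infty\to Y^{(1)}$ is a surjective immersion of graphs, and we have just shown that it is injective on vertices. So it is an isomorphism. Hence $\pi_1(Y^{(1)})=J$ is generated by conjugates of boundaries of faces of $Y$, and $Y$ is simply connected. Moreover, every path in $Y$ lifts to $S_\infty$. If a face has $\ell-2$ consecutive edges in $Y$, then one of its axes is fillable, and the face lies in $Y$.
\end{proof}

\section{Tameness and the finitely generated intersection property}\label{sec:tame}

If $H\backslash Y$ is compact, then $Y$ is a core for $H$. Section~\ref{sec:cover} provides the tool needed in the opposite case, and Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:main}.

\subsection{A covering theorem}\label{sec:cover}

The following statement applies to any finitely presented group.

\begin{prop}\label{prop:cover}
Let $G$ act freely and cocompactly on a simply connected $2$-complex with $1$-skeleton $\Theta$, and let $H\leqslant G$ be finitely generated. Suppose that $Z=H\backslash\Theta$ contains finite sets of vertices $\Omega_1\subseteq\Omega_2\subseteq\cdots$ with infinite union, such that $|\partial\Omega_j|\leq c$ for some constant $c$ and all $j$. Then $H$ contains a virtual semi-fibre of $G$.
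\end{prop}

\begin{proof}
\emph{Step 1: isolating an end.} We may assume that $\Omega_1\neq\emptyset$. Let $\Omega=\bigcup\Omega_j$. Each edge of $\partial\Omega$ lies in almost all the $\partial\Omega_j$, so $|\partial\Omega|\leq c$ and $|\partial(\Omega\setminus\Omega_j)|\leq2c$. As $Z$ is connected, $\Omega\setminus\Omega_j$ has at most $2c$ components. The number of infinite components is positive and non-decreasing in $j$, so it is eventually constant. After discarding finitely many indices, we can thus choose infinite components $E_1\supseteq E_2\supseteq\cdots$ such that
\begin{equation}\label{eq:end}
E_j\text{ is connected},\qquad E_1\setminus E_j\text{ is finite},\qquad|\partial E_j|\leq2c,\qquad\textstyle\bigcap_jE_j=\emptyset.
\end{equation}
Since $H$ is finitely generated, $Z$ has a finite connected subgraph $Z_0$ with connected preimage in $\Theta$. Enlarge $Z_0$ so that it meets each of the finitely many components of $Z\setminus E_1$. For large $j$, the set $E_j$ is disjoint from $Z_0$. Add to $E_j$ all the components of $Z\setminus E_j$ other than that of $Z_0$; they lie in the finite set $E_1\setminus E_j$. The enlarged sets are still nested. Their intersection is empty, since each vertex is joined to $Z_0$ by a path which avoids almost all the original sets. After renumbering, we may therefore assume that \eqref{eq:end} holds and that each $Z\setminus E_j$ is connected and contains $Z_0$.

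Choose components $\wE_1\supseteq\wE_2\supseteq\cdots$ of the preimages of the $E_j$ in $\Theta$, and let $C_j$ be the stabiliser of $\wE_j$ in $H$. Then $C_1\geqslant C_2\geqslant\cdots$ and $C_j\backslash\wE_j=E_j$, and $C_j$ has at most $2c$ orbits on $\partial\wE_j$. The complement of $\wE_j$ is connected: it consists of the preimage of $Z\setminus E_j$, which is connected, and of translates of $\wE_j$ adjacent to that preimage.

\smallskip
\emph{Step 2: the $C_j$ are finitely generated, and the pairs $(\wE_j,C_j)$ fall into finitely many $G$-orbits.} Let $\Lambda$ be the graph whose vertices are the oriented edges of $\Theta$, two of them being adjacent when they lie on a common $2$-cell. It is locally finite, and $G$ acts freely on its vertices with finitely many orbits.

We recall why $\partial\wE_j$ is connected in $\Lambda$ (compare \cite{Tim}). Suppose that it is the disjoint union of non-empty sets $\Pi$ and $\Pi'$ with no $2$-cell meeting both. The boundary of each $2$-cell then crosses $\Pi$ an even number of times, and by simple connectivity so does every closed path. But $\wE_j$ and its complement are connected, so some closed path crosses each of $\Pi$ and $\Pi'$ exactly once, a contradiction.

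We can therefore choose a connected set $D_j\subseteq\partial\wE_j$ of representatives of the $C_j$-orbits, and $C_j$ is generated by the finite set $\Sigma_j$ of those $x\in C_j$ for which $xD_j$ is adjacent to $D_j$. Since $|D_j|\leq2c$, the pairs $(D_j,\Sigma_j)$ fall into finitely many $G$-orbits. Such a pair determines $C_j$, then $\partial\wE_j=C_jD_j$, and then $\wE_j$. This completes Step~2.

\smallskip
\emph{Step 3: the semi-fibre.} Infinitely many of the pairs lie in one orbit. So there are $j<k$ and $g\in G$ such that, writing $\wE=\wE_j$ and $C=C_j$,
\[
g^{-1}\wE=\wE_k,\qquad C^g=C_k\leqslant C,
\]
and such that $E_k$ contains no endpoint of an edge of $\partial E_j$. As $g^{-1}\wE\subsetneq\wE$, no positive power of $g$ lies in $C$.

Let $G'=\langle C,g\rangle$, and let $W=\wE\setminus Cg^{-1}\wE$ be the preimage in $\wE$ of the finite set $E_j\setminus E_k$. It consists of finitely many $C$-orbits, and it contains the origin of every edge of $\partial\wE$. We claim that every neighbour $w'\notin W$ of a vertex $w\in W$ lies in $G'W$. There are two cases.
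\begin{itemize}
\item If $w'\in xg^{-1}\wE$ with $x\in C$, then $gx^{-1}w'$ is the origin of an edge of $\partial\wE$, so it lies in $W$.
\item If $w'\notin\wE$, then the edge from $g^{-1}w$ to $g^{-1}w'$ belongs to $\partial\wE_k$. Its end does not lie over $E_k$, and it lies in $\wE$ by the choice of $k$. So $g^{-1}w'\in W$.
\end{itemize}
Since $\Theta$ is connected, $G'W$ contains all its vertices. So $G'$ has finitely many orbits of vertices. As $G$ acts freely, $G'$ has finite index in $G$.
\end{proof}

\subsection{Subgroups of a group with a balanced action}\label{sec:main}

\begin{thm}\label{thm:tame}
Let $G$ have a balanced action on $X$, and let $H\leqslant G$ be a finitely generated subgroup containing no virtual semi-fibre of $G$. Then every vertex of $X$ lies in a core for $H$. In particular, $H$ is relatively quasi-convex.
\end{thm}

\begin{proof}
Let $v$ be a vertex of $X$. Choose $S_0$ containing a lift of $v$, and construct $Y=\bigcup Y_j$ as in Section~\ref{sec:limit}. By Lemmas~\ref{lem:limit} and~\ref{lem:geodesics}, it suffices to show that $H\backslash Y$ is compact.

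Let $\Theta$ be the bipartite graph whose vertices are the edges and the faces of $X$, with $e$ joined to $R$ when $e$ is a side of $R$. It is connected, because $X$ and its links are, and $G$ acts on it freely with finite quotient. Since $G$ is finitely presented, $\Theta$ is the $1$-skeleton of a simply connected $2$-complex with a free cocompact action of $G$.

The orbits of edges and faces of $Y_j$ form a finite set $\Omega_j$ of vertices of $H\backslash\Theta$. An edge of $\partial\Omega_j$ is the orbit of an incident pair $(e,R)$ with $e$ in $Y_j$ and $R$ not in $Y_j$. This pair is the image of an edge of $S_j$ together with an axis through it which is not filled. Hence $|\partial\Omega_j|\leq p(B_j,S_j)$, which is bounded by Proposition~\ref{prop:bound}. By Proposition~\ref{prop:cover}, the union of the $\Omega_j$ is finite. As every vertex of $Y$ lies on an edge of $Y$, the complex $H\backslash Y$ is compact.
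\end{proof}

\begin{thm}\label{thm:fgip}
A group $G$ with a balanced action has the f.g.i.p.\ if and only if its vertex stabilisers have the f.g.i.p.\ and it has no virtual semi-fibre. In that case, all its finitely generated subgroups are relatively quasi-convex.
\end{thm}

\begin{proof}
The sufficiency of the conditions and the last statement follow from Theorem~\ref{thm:tame} and Proposition~\ref{prop:pullback}. The f.g.i.p.\ passes to subgroups, so it remains to show that it fails if $G$ has a virtual semi-fibre $C$ (compare \cite{BW}).

Let $g$ and $N$ be associated with $C$ as in Definition~\ref{def:semifibre}, and let $K=\langle g,x\rangle$ be given by Lemma~\ref{lem:free}. After conjugating $x$ by a power of $g$, we may assume that $x\in C$. Then $K\cap C$ is a subgroup of the free group $K\cap N$ which contains the infinitely many basis elements $x^{g^i}$, $i\geq0$. So it is not finitely generated.
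\end{proof}

\section{Applications to one-relator groups}\label{sec:onerel}

To apply Theorem~\ref{thm:fgip}, we have to control all the finite index subgroups of $G$ at once. This is done in Section~\ref{sec:BS}. We then prove Theorem~\ref{C} in Section~\ref{sec:family} and Theorem~\ref{D} in Section~\ref{sec:example}.

\subsection{Baumslag--Solitar vertex groups}\label{sec:BS}

Recall that $\bs(1,n)=Q\rtimes\langle t\rangle$, where $Q\cong\Z[\frac1n]$ is the normal closure of $a$. If a finite index subgroup has image $\langle t^j\rangle$ in $\langle t\rangle$, with $j>0$, then it is isomorphic to $\bs(1,n^j)$, with a stable letter mapping to $t^j$.

\begin{prop}\label{prop:orientation}
Let $G$ have a balanced action in which each vertex stabiliser $G_v$ is a group $\bs(1,n_v)$, with $n_v\geq3$ and stable letter $t_v$. Suppose that
\begin{enumerate}
\item[(i)] $G$ has a virtual semi-fibre, or
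\item[(ii)] a finite index subgroup of $G$ embeds in an ascending HNN extension of a free group of any rank.
\end{enumerate}
Then there is a homomorphism $G\to\Z$ which is positive on every $t_v$.
\end{prop}

\begin{proof}
In both cases we have a finite index subgroup $G'$ and a homomorphism $\varphi\colon G'\to\Z$, given by the exponent sum of the stable letter $g$ of the ascending HNN extension. For a vertex $w$, write
\[
G'_w=\langle y,s\mid s^{-1}ys=y^m\rangle,\qquad m\geq3.
\]
Note that $\varphi(y)=0$. We claim that $\varphi(s)>0$ for every $w$. Given the claim, $\varphi$ is positive on each element of $G'$ that is conjugate in $G$ to a positive power of some $t_v$. The transfer $G\to G'/[G',G']$ sends $t_v$ to a non-empty product of such elements, so its composition with $\varphi$ is the required homomorphism. We now suppose that $\varphi(s)\leq0$ for some $w$ and derive a contradiction.

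\smallskip
\emph{Case (i).} Let $G'=\langle C,g\rangle$ as in Definition~\ref{def:semifibre}. There are a field $\Bbbk$ and a non-zero $z\in\Bbbk$ such that $z^{\varphi(s)}=m$ and $z$ is not a root of any monic integer polynomial. Indeed, if $\varphi(s)<0$, take $z=m^{1/\varphi(s)}\in\mathbb R$. If $\varphi(s)=0$, take the field of rational functions $\mathbb F_q(z)$, where $q$ is a prime dividing $m-1$. Let each $x\in G'$ act on $\Bbbk$ as multiplication by $z^{-\varphi(x)}$.

Replace each vertex of $G'\backslash X$ by the standard presentation complex of its stabiliser, and attach the faces along the corresponding relators. This gives a finite $2$-complex $\mathcal K$ with fundamental group $G'$. Since $G'\backslash X$ has as many faces as edges, $\chi(\mathcal K)=0$. In the subcomplex $\mathcal K_w$ which presents $G'_w$, the coboundary of a $1$-cochain $c$ takes the value $(z^{\varphi(s)}-m)\,c(y)=0$ on the $2$-cell. So $H^2(\mathcal K_w;\Bbbk)\neq0$. As $\mathcal K$ has dimension $2$, it follows that $H^2(\mathcal K;\Bbbk)\neq0$. Since $\chi(\mathcal K)=0$, we conclude that $H^1(G';\Bbbk)=H^1(\mathcal K;\Bbbk)\neq0$.

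Let $c\colon G'\to\Bbbk$ be a cocycle which is not a coboundary. Its restriction to $C$ is a homomorphism, and $c(x^g)=z\,c(x)$ for $x\in C$. This restriction is non-zero, for otherwise $c$ would be the coboundary of $c(g)/(z^{-1}-1)$. Hence $c(C)$ is a non-zero finitely generated additive subgroup of $\Bbbk$ which is stable under multiplication by $z$. By the Cayley--Hamilton theorem, $z$ is a root of a monic integer polynomial, a contradiction.

\smallskip
\emph{Case (ii).} Let $F$ be the free base group, so that $F^g\leqslant F$. Write $s^{-1}=g^kx$, with $k\geq0$ and $x\in\bigcup_i g^iFg^{-i}$. For large $i$, the free group $F'=g^iFg^{-i}$ contains $x$ and $y$, and then $sF's^{-1}\leqslant F'$. So $F'$ contains all the $s^jys^{-j}$, $j\geq0$. These generate a copy of $\Z[\frac1m]$, which is impossible in a free group.
\end{proof}

\subsection{A family of two-generator one-relator groups}\label{sec:family}

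Let $u=b^{\varepsilon_1}t^{k_1}\cdots b^{\varepsilon_\ell}t^{k_\ell}$ and $P=\bs(1,n)=Q\rtimes\langle t\rangle$. Introducing the generator $a=u$ gives
\begin{equation}\label{eq:relative}
G=\langle b,t\mid t^{-1}ut=u^n\rangle=(P*\langle b\rangle)/\ncl{ua^{-1}}.
\end{equation}
This is a one-relator product of type (a), with $p_i=t^{k_i}$ for $i<\ell$ and $p_\ell=t^{k_\ell}a^{-1}$. The following lemma will allow us to compute kernels of homomorphisms to $\Z$.

\begin{lem}\label{lem:morse}
Let $X$ be a contractible $2$-complex with embedded faces, and assign an integer height to each edge. Suppose that each face has a unique highest edge and a unique lowest edge, whose heights differ by a constant $\nu>0$. Suppose also that each edge is the highest edge of exactly one face and the lowest edge of exactly one face. Then the vertices of $X$ and the edges with height in $[0,\nu-1]$ form a tree.
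\end{lem}

\begin{proof}
Start from this graph. For $j=\nu,\nu+1,\dots$ in turn, add each edge of height $j$ together with the face of which it is the highest edge. The other edges of that face have heights in $[0,j-1]$, so they are already present. This adds exactly the faces whose lowest edge has non-negative height. Next, for $j=-1,-2,\dots$, add each edge of height $j$ together with the face of which it is the lowest edge. All these steps are elementary expansions, and they exhaust $X$. So the graph is homotopy equivalent to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We first check the hypotheses of Proposition~\ref{prop:products} for the presentation~\eqref{eq:relative}. Along an edge of the link with index $i$, the $t$-exponent of the first coordinate changes by $\pm k_i$. The $k_i$ are positive and distinct, and none is the sum of two of them. So the link has no cycle of length at most $3$.

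The subword $btb^{-1}$ gives edges from $(x,-1)$ to $(xt,-1)$, and the subword $bt^kb$ gives edges from $(x,-1)$ to $(xt^k,1)$. Hence each set $x\langle t\rangle\times\{\pm1\}$ is connected. An edge with index $\ell$ joins this set to $xa^{-1}\langle t\rangle\times\{\pm1\}$. As $a$ and $t$ generate $P$, the link is connected. Thus $G$ has a balanced action whose vertex stabilisers are the conjugates of $P$. In particular, $G$ is torsion-free, and it is non-solvable by Lemma~\ref{lem:free}.

Let $\sigma=\sum\varepsilon_i$ and $\tau=\sum k_i$. Every homomorphism $\varphi\colon G\to\Z$ kills $u$, so it satisfies $\sigma\varphi(b)+\tau\varphi(t)=0$.

\smallskip
\underline{Case $\sigma=0$}. Every such $\varphi$ vanishes on $t$. By Proposition~\ref{prop:orientation}, $G$ has no virtual semi-fibre. Since $P$ has the f.g.i.p.\ \cite{Mol}, so does $G$, by Theorem~\ref{thm:fgip}.

\smallskip
\underline{Case $\sigma\neq0$}. Define $\varphi$ by $\varphi(t)=|\sigma|$ and $\varphi(b)=-\tau\sigma/|\sigma|$, and let $N=\ker\varphi$. With the notation of Remark~\ref{rem:coordinates}, we have
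\[
\varphi(g_i)\equiv|\sigma|\,(k_1+\dots+k_{i-1})\pmod\tau.
\]
Since $\tau$ is a prime greater than $|\sigma|$, the $\varphi(g_i)$ are pairwise distinct. So Lemma~\ref{lem:morse} applies when $e_g$ is given the height $\varphi(g)$. The group $N$ acts on the resulting tree with finite quotient, and its vertex stabilisers are conjugates of $Q$. Hence $N$ is generated by a finite set $\Sigma$ and finitely many subgroups $x_iQx_i^{-1}$.

Write $t_i=x_itx_i^{-1}=ty_i$ with $y_i\in N$, and let $a_i=x_it^jat^{-j}x_i^{-1}$. Choose $j$ so large that the subgroup $C$ generated by $\Sigma$ and the $a_i$ contains $\Sigma^t$ and all the $y_i$. Then $a_i^t=y_ia_i^ny_i^{-1}\in C$, so $C^t\leqslant C$. The subgroup $\langle C,t\rangle$ contains the $t_i$, hence it contains $N$, and so it has finite index in $G$. As $\varphi(C)=0$ and $\varphi(t)>0$, the subgroup $C$ is a virtual semi-fibre. By Theorem~\ref{thm:fgip}, $G$ does not have the f.g.i.p.
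\end{proof}

\subsection{An example with intersections of unbounded rank}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{D}]
Here $n=3$, $\ell=8$ and
\[
u=b\,t^2\,b\,t^6\,b\,t^4\,b\,t^{-1}\,b^{-1}t^2\,b^{-1}t^6\,b^{-1}t^4\,b^{-1}t.
\]
In the link of the presentation~\eqref{eq:relative}, the edges join
\[
(x,-1)\text{ to }(xt^k,1)\text{ for }k\in\{\pm2,\pm4,\pm6\},\qquad(x,-1)\text{ to }(xt^{-1},-1),\qquad(x,1)\text{ to }(xta^{-1},1).
\]
This graph has no loops or multiple edges, and it is connected as in the previous proof. A triangle would use an even number of edges of the first kind, so it would change the $t$-exponent by an odd number. Hence the girth is at least $4$, and Proposition~\ref{prop:products} provides a balanced action.

The exponent sums of $b$ and $t$ in $u$ are $0$ and $24$, so every homomorphism $G\to\Z$ kills $t$. Statements (1) and (2) now follow from Proposition~\ref{prop:orientation}, Theorem~\ref{thm:fgip} and \cite{Mol}.

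\smallskip
The word $u$ is trivial in the Klein bottle group $\langle b,t\mid btb^{-1}=t^{-1}\rangle$, which is therefore a quotient of $G$. Write the image of $g\in G$ as $t^{\psi(g)}b^{\sigma(g)}$, and let $h(g)=5\sigma(g)+\psi(g)$. Then
\[
h(gg')=h(g)+5\sigma(g')+(-1)^{\sigma(g)}\psi(g').
\]
So $h$ restricts to a homomorphism $\varphi$ on the index $2$ subgroup $G'$ where $\sigma$ is even. Note that $\varphi(t)=1$ and $\varphi(btb^{-1})=-1$. Let $N=\ker\varphi$, and give the edge $e_g$ the height $h(g)$. The heights of the edges $e_{gg_i}$ of the face $R_g$ are as follows.
\[
\begin{array}{l|rrrrrrrr}
i&1&2&3&4&5&6&7&8\\ \hline
\sigma(g_i)&0&1&2&3&3&2&1&0\\
\psi(g_i)&0&-2&4&0&-1&-3&3&-1\\ \hline
h(gg_i)-h(g),\quad g\in G'&0&3&14&\mathbf{15}&14&7&8&\mathbf{-1}\\
h(gg_i)-h(g),\quad g\notin G'&\mathbf{0}&7&6&15&\mathbf{16}&13&2&1
\end{array}
\]
The highest edge of $R_g$ is $e_{gg_4}$ if $g\in G'$, and $e_{gg_5}$ otherwise. As $g_4,g_5\notin G'$, this is a bijection from faces to edges. The same holds for lowest edges, as $g_8,g_1\in G'$. Thus Lemma~\ref{lem:morse} applies with $\nu=16$, and yields an $N$-invariant tree.

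The $N$-orbit of $e_g$ is determined by $h(g)$ and the parity of $\sigma(g)$, and all values occur. So the tree has $32$ orbits of edges, with trivial stabilisers. Since $G'=N\langle t\rangle$ and $G'b=Nb\langle t\rangle$, it has two orbits of vertices, those of $P$ and $bP$, with stabilisers $Q$ and $bQb^{-1}$. By Bass--Serre theory,
\[
N\cong\Z[\tfrac13]*\Z[\tfrac13]*F_{31},\qquad G'=N\rtimes\langle t\rangle.
\]
A finitely presented group which maps onto $\Z$ is an HNN extension whose base and associated subgroups are finitely generated subgroups of the kernel \cite[Theorem A]{BiS}. Since $N$ is locally free, this proves (3).

\smallskip
Finally, let $H_j=3^{-j}\Z*3^{-j}\Z*F_{31}\leqslant N$. These are free groups of rank $33$, and they form an ascending chain with union $N$. Let $K=\langle t,x\rangle$ be given by Lemma~\ref{lem:free}. The groups $H_j\cap K$ form an ascending chain in the free group $K$, and their union $N\cap K$ is not finitely generated. By Takahasi's theorem \cite{Tak}, an ascending chain of subgroups of bounded rank in a free group is stationary. So the ranks of the $H_j\cap K$ have no bounded subsequence, which proves (4).
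\end{proof}

\end{document}
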